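\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}

\title{\bf Area Regge Calculus and \\ the Rigidity of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In area Regge calculus the two sides of a hypersurface need not agree on its edge lengths. Wainwright and Williams examined linear gluings of a lattice with identical sites, and concluded that such a jump is impossible on a spacelike hyperplane but occurs, as a refractive wave, on a null one. We extend the first conclusion to triangulations of bounded geometry with arbitrary topology, arbitrary gluing and small bending angles. Small jumps are impossible, and for uniformly Delaunay triangulations so are jumps of any size. The second conclusion has to be reversed. Wherever the areas are admissible variables, the deficit angles on a null hyperplane have finite limits, which we compute, and for a refractive wave the field equations fail. No linear gluing along a hyperplane of any causal type gives a discontinuous solution.
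\end{abstract}

\section{Introduction}

Spin foam models of four-dimensional gravity attach their quantum numbers to triangles, where they measure area. The classical theory behind the Barrett--Crane model \cite{bc} is accordingly the Regge action \cite{regge} with areas as its variables, as proposed by Rovelli \cite{rovelli}. Barrett, Ro\v{c}ek and Williams \cite{brw} observed that neighbouring simplices may then disagree about their common edges, so that the metric is discontinuous.

Wainwright and Williams \cite{ww} asked whether a full solution can have such a discontinuity along a hypersurface. They joined two flat half-spaces by a linear map of a triangulated lattice with identical sites. On a spacelike hyperplane the areas force this map to be an isometry. On a null hyperplane they permit a transverse shear, which gives Barrett's refractive wave \cite{barrett}. The deficit angles were taken to vanish because the hyperplane is unbent on either side.

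Later work has not, to our knowledge, taken this junction problem further. Neiman \cite{neiman} argued from a regularization that non-null discontinuities carry scalar curvature. He left the refractive wave as an exception, while noting that null tetrahedra have infinite dihedral angles. Non-metric modes on small complexes were analysed in \cite{adh}, and linearized gravity was recovered at long wavelengths in \cite{dittrich,dk}. In rigidity theory, Cruickshank, Jackson and Tanigawa \cite{cjt} proved that a finite closed simplicial 3-manifold with generic vertices in $\R^4$ is locally rigid when its triangle areas are fixed. That theorem does not cover flat or infinite hypersurfaces or large jumps, and it gives no bound uniform in the triangulation.

We prove three results. Theorem \ref{thm:space} removes the lattice symmetry and the linearity of the gluing from the spacelike result of \cite{ww}, and admits extrinsic curvature. Theorem \ref{thm:linear} settles linear gluings for every causal type, and shows that the refractive waves of \cite{ww} are not stationary points of the action. Theorem \ref{thm:null} shows that sliding the vertices along the null generators cannot repair these waves on the lattices of \cite{ww}, nor weak waves on general triangulations.

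Section 2 puts the field equations in a form suited to null tetrahedra. Section 3 treats spacelike and null hypersurfaces, and Section 4 compares the results with general relativity. Three technical steps are deferred to the Appendix.

\section{Area Regge Calculus}

We use signature $(-+++)$ and the action
\be
S=\sum_t A_t\epsilon_t ,
\ee
where the area $A_t$ and the deficit angle $\epsilon_t$ are taken to be imaginary for a timelike triangle. The squared areas $a_t=A_t^2$ are polynomials in the squared edge lengths. Call a 4-simplex \emph{admissible} if the Jacobian of this map is invertible. This is the condition for the $a_t$ to be local coordinates, so that $S$ is a function of them on a chosen branch \cite{brw,adh}. We assume throughout that all simplices are admissible. By the Schl\"afli identity the field equations are
\be\label{eq:field}
\frac{\partial S}{\partial a_t}=\frac{\epsilon_t}{2A_t}=0 .
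\ee

Let $\lambda_0,\dots,\lambda_4$ be the barycentric coordinates of a simplex, and $g$ its metric in terms of any four of them. Put
\be
L_{ij}=\tfrac12\sqrt{-\det g}\;g^{-1}(d\lambda_i,d\lambda_j).
\ee
Then $L_{ii}$ is a non-zero multiple of the Gram determinant of the tetrahedron opposite vertex $i$. For the triangle $t$ opposite $i$ and $j$, write $w=-L_{ij}$. Jacobi's identity for minors gives
\be\label{eq:jacobi}
w^2-a_t=L_{ii}L_{jj}.
\ee
The ratio $(w+A_t)/(w-A_t)$ is the cross-ratio of the two tetrahedra at $t$ with the two null directions normal to $t$. It is therefore the exponential of twice the dihedral angle. Fixing the overall sign of $\epsilon_t$ by convention, we have
\be\label{eq:X}
X_t:=e^{2\epsilon_t}=\prod_{\sigma\supset t}\frac{w_\sigma+A_t}{w_\sigma-A_t}.
\ee

By (\ref{eq:jacobi}), a null tetrahedron makes some of these factors zero or infinite. We then give the variational principle a generous reading. A configuration is a \emph{solution} if, for each $t$, the derivative (\ref{eq:field}) tends to zero along \emph{some} sequence of configurations which converges to it and has no null tetrahedra or triangles. It will turn out that the limit of $(X_t-1)/A_t$ does not depend on the sequence.

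\section{Hypersurface Discontinuities}

A \emph{wall} is a connected triangulated hypersurface $\Sigma$ which separates a time-oriented complex into flat regions $M^\pm$, each with well defined edge lengths. Tetrahedra outside $\Sigma$ are assumed not to be null. Every edge $e$ of $\Sigma$ has two lengths $\ell_e^\pm$.

We say that a three-dimensional triangulation has \emph{bounded geometry}, with constant $K$, if in units of the lattice spacing
\begin{itemize}
\item every edge has length at most $K$,
\item every tetrahedron has volume at least $1/K$,
\item at most $K$ tetrahedra meet at any vertex.
\end{itemize}
On a null hyperplane, lengths and volumes in this definition refer to the Euclidean metric of the coordinates.

No argument at a single vertex can exclude a discontinuity. Join the origin to the octahedron with vertices $(0,0,\pm1)$, $(\pm1,0,\zeta)$ and $(0,\pm1,-\zeta)$. Replacing $\zeta$ by $-\zeta$ preserves the area of every triangle but changes the edge lengths.

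\subsection{$\Sigma$ Spacelike}

Suppose that on each side $\Sigma$ has spacelike tetrahedra and is locally a graph over a spacelike hyperplane. Its extrinsic curvature at $t$ is the signed boost $\beta^\pm_t$ between the future normals of the two adjacent tetrahedra. The conditions on $\Sigma$ are
\be\label{eq:junction}
A^+_t=A^-_t,\qquad \beta^+_t=\beta^-_t=:\beta_t .
\ee
Unfold the same two tetrahedra $\tau,\tau'$ into $\R^3$, and let $n_t$ be the unit normal to $t$ pointing from $\tau$ to $\tau'$. Their circumcentres satisfy $o_{\tau'}-o_\tau=d_tn_t$. The Delaunay condition is $d_t\ge0$.

\begin{theorem}\label{thm:space}
For every $K$ there are $\delta>0$ and an integer $n_0$ with the following property. Let a spacelike wall satisfy (\ref{eq:junction}), have bounded geometry with constant $K$ on both sides, and have all $|\beta_t|\le\delta$. Suppose that either
\begin{enumerate}
\item[(a)] $|\ell^+_e-\ell^-_e|\le\delta$ for all edges, or
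\item[(b)] $d^\pm_t\ge1/K$ for all interior triangles.
\end{enumerate}
If $\Sigma$ has no boundary, then $\ell^+=\ell^-$. If it has a boundary, then at combinatorial distance more than $nn_0$ from it,
\be
|\ell^+_e-\ell^-_e|\le2^{-n}\sup|\ell^+-\ell^-| .
\ee
\end{theorem}

The wall may be finite or infinite, and its topology is arbitrary. We first prove two statements about triangulations of $\R^3$. In their proofs $B_r$ is the ball of large radius $r$ about the origin, and $C$ denotes constants independent of $r$.

\begin{proposition}\label{prop:lin}
Let $\bu$ be a continuous vector field on $\R^3$, affine on each tetrahedron of a triangulation of bounded geometry. If $\bu$ has bounded strain and preserves all triangle areas to first order, it is an infinitesimal rigid motion.
\end{proposition}

\begin{proof}
Split $H=\nabla\bu$ into its symmetric part $D$, the strain, and its skew part $W$. Put $P=(\tr D)\mathbf 1-D$. An area vector changes by $\dot N=(P+W)N$.

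On a tetrahedron with vertices $p_i$ and volume $V$, the outward area vectors are $N_i=-3V\nabla\lambda_i$. The squares of the six edge vectors are a basis of symmetric tensors, so we can write
\be\label{eq:x}
VP=\sum_{i<j}x_{ij}\,(p_i-p_j)\otimes(p_i-p_j).
\ee
Then $P(N_i,N_j)=-9Vx_{ij}$ for $i\ne j$, and $P(N_i,N_i)=9V\sum_{j\ne i}x_{ij}$. The areas are preserved when the last four sums vanish, that is, when
\be\label{eq:opp}
x_{12}=x_{34},\quad x_{13}=x_{24},\quad x_{14}=x_{23},\quad x_{12}+x_{13}+x_{14}=0 .
\ee
The dihedral angle $\theta$ at the edge $12$ satisfies $N_3\cdot N_4=-A_3A_4\cos\theta$ and $A_3A_4\sin\theta=\frac32V\ell_{12}$. Differentiating the first relation gives
\be\label{eq:theta}
\ell_{12}\,\dot\theta=-12x_{34}=-12x_{12}.
\ee
The angles around an edge add up to $2\pi$ however the vertices move. Hence
\be\label{eq:edge}
\sum_{\tau\supset e}x_{e,\tau}=0\qquad\mbox{for every edge }e .
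\ee

Contract (\ref{eq:x}) with $\phi(\bx/r)$, where $\phi$ is a smooth symmetric tensor field with compact support in $B_1$. This field varies by $O(1/r)$ among the tetrahedra around an edge, so (\ref{eq:edge}) gives
\be\label{eq:weak}
\Big|\int P:\phi(\bx/r)\Big|\le\frac{C_\phi}{r}\int_{B_r}|H| .
\ee
Next let $\eta$ be a cutoff equal to 1 on $B_{2r/3}$, supported in $B_{3r/4}$, with $0\le\eta\le1$ and $|\nabla\eta|\le C/r$. The component of $D$ along an edge is the same in all tetrahedra containing that edge. The same argument therefore gives
\be
\Big|\int\eta\,P:D\Big|\le\frac Cr\int_{B_r}|H|^2 .
\ee
On the other hand, as distributions,
\be
P:D+|W|^2=(\tr H)^2-\tr H^2=\nabla\cdot\big((\tr H)\bu-H\bu\big).
\ee
Together these bound $\int\eta|W|^2$ by $Cr^{-1}\int_{B_r}(|H|^2+|\bu||H|)$. Lemma \ref{lem:curl} in Appendix \ref{app:curl} shows that $W$ controls $D$ locally. Summing its estimate over tetrahedra, we obtain
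\be\label{eq:cacc}
\int_{B_{r/2}}|H|^2\le\frac Cr\int_{B_r}\big(|H|^2+|\bu||H|\big).
\ee

These inequalities still hold after an infinitesimal rigid motion is subtracted from $\bu$. Let $\E(r)$ be the least mean value of $|H|^2$ on $B_r$ obtainable in this way. It is bounded, by Korn's inequality. The minimizing field has symmetric mean gradient, and we may give it zero mean. By (\ref{eq:weak}) and (\ref{eq:cacc}), Lemma \ref{lem:decay} in Appendix \ref{app:decay} applies, and $\E(r)=0$ for all large $r$.
\end{proof}

\begin{proposition}\label{prop:del}
Let $f$ be a simplicial isomorphism between two triangulations of $\R^3$, both of bounded geometry and with all $d_t\ge1/K$. If $f$ preserves triangle areas, it is an isometry.
\end{proposition}

\begin{proof}
Label the two triangulations by $-$ and $+$. We may suppose that $f$ preserves orientation. With $F=\nabla f$, the area vectors are related by $N^+=(\cof F)N^-$.

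The first step is a paired calibration in the manner of Lawlor and Morgan \cite{lm}. If $c_t$ is the centroid of $t$, the divergence theorem gives, for any rotation $O$,
\be
V\tr(O^T\cof F)=\sum_{t\subset\tau}(O^TN^+_t)\cdot(c^-_t-o^-_\tau).
\ee
Sum this over the tetrahedra meeting a ball of radius $r$. An interior triangle contributes $d^-_t\,(O^TN^+_t)\cdot n^-_t$. This is at most $d^-_tA_t$, which is its contribution when $O=F=\mathbf 1$. So on every such ball
\be\label{eq:cal}
\int\big(\tr(O^T\cof F)-3\big)\le Cr^2 .
\ee

The maps $(f(r\bx)-f(0))/r$ are uniformly bi-Lipschitz. Let $f_\infty$ be a subsequential limit as $r\to\infty$. Minors of a gradient converge weakly under uniform convergence with bounded Lipschitz constants \cite{ball}. Thus $\det\nabla f_\infty>0$, and by (\ref{eq:cal}) the singular values $b_i$ of $\cof\nabla f_\infty$ satisfy $\sum b_i\le3$ almost everywhere. The same argument for $f^{-1}$ gives $\sum b_i^{-1}\le3$. Hence all $b_i=1$. Both $f_\infty$ and its inverse are then 1-Lipschitz, so $f_\infty$ is an isometry.

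Now compose $f$ with any proper rigid motion, and put $\bu=f-\mathrm{id}$, $H=\nabla\bu$ and $h_\tau=o^+_\tau-o^-_\tau$. Bounded geometry gives $|h_\tau|\le|\bu|+C|H|$ on $\tau$. It also makes $|H|$ comparable to $\sum_{t\subset\tau}|n^+_t-n^-_t|$, since $\cof F$ determines $F$ smoothly. Across a triangle,
\be
(N^+_t-N^-_t)\cdot(h_{\tau'}-h_\tau)=\tfrac12A_t\,(d^+_t+d^-_t)\,|n^+_t-n^-_t|^2 .
\ee
Take the scalar product of the closure relation $\sum_{t\subset\tau}(N^+_t-N^-_t)=0$ with $\eta_\tau h_\tau$, where $\eta_\tau$ is the cutoff evaluated at the centroid of $\tau$. Summing over $\tau$ and collecting terms by triangle gives (\ref{eq:cacc}).

Let $\E(r)$ be the least mean value of $|H|^2$ on $B_r$ over the choice of rigid motion. Since every $f_\infty$ is an isometry, any sequence of radii tending to infinity has a subsequence along which we can arrange $\bu=o(r)$ on $B_r$. As $H$ is bounded, (\ref{eq:cacc}) shows that $\E(r)\to0$.

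Finally define $P$ and $x_{ij}$ from $H$ as before. Exact equality of the areas gives $P(N_i,N_i)=O(|H|^2)$, so (\ref{eq:opp}) and (\ref{eq:theta}) hold with errors $O(|H|^2)$. The first-order changes of angle produced by $\bu$ still sum to zero around each edge. Hence (\ref{eq:weak}) holds with the additional term $C_\phi\int_{B_r}|H|^2$. For the minimizing motion this term is $o(1)\,r^3\E(r)^{1/2}$. Minimality makes the mean of $H$ symmetric, and a translation gives $\bu$ zero mean. Lemma \ref{lem:decay} again gives $\E(r)=0$ for all large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $e$ be an edge at distance more than $n_0$ from any boundary, and let $m$ be the largest value of $|\ell^+-\ell^-|$ within distance $n_0$ of it. It suffices to prove $|\ell^+_e-\ell^-_e|\le m/2$, since the theorem follows by iteration.

If no choice of constants works, there are counterexamples with $\delta=1/n$ and $n_0=n$, having maxima $m_n>0$. By bounded geometry we may pass to a subsequence in which the complexes, centred at $e$, converge together with both sets of lengths and with $m_n$. The limit is a triangulated 3-manifold without boundary.

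Both of its metrics are complete. They are also flat: projecting a vertex star along the normal of one of its tetrahedra embeds it in $\R^3$, with a distortion which vanishes with $\delta$. Passing to the universal cover, we obtain two triangulations of $\R^3$ with equal areas.

If $\lim m_n>0$ we are in case (b), and the two limiting lengths of $e$ differ. This contradicts Proposition \ref{prop:del}.

If $m_n\to0$, a further subsequence has a limit $\dot\ell=\lim(\ell^+-\ell^-)/m_n$. It is bounded, is non-zero on $e$, and preserves the areas to first order. Carry an adapted frame once around any edge, in the three-dimensional Minkowski space orthogonal to it. On each side,
\be
\prod_i\mathrm{Rot}(\theta^\pm_i)\,\mathrm{Boost}(\beta_i)=\mathbf 1,
\ee
where $\theta^\pm_i$ are the dihedral angles of the tetrahedra. By (\ref{eq:junction}) the boosts are the same on the two sides. At $\beta=0$ and $\sum\theta_i=2\pi$, the derivative of the product with respect to each $\theta_i$ is the same rotation generator. Subtracting the two relations therefore gives $\sum_i(\theta^+_i-\theta^-_i)=o(m_n)$, so $\sum_i\dot\theta_i=0$.

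On each tetrahedron, $\dot\ell$ determines an affine vector field up to an infinitesimal rigid motion. Fit these fields together across triangles. The mismatch around an edge is a rotation through $\sum_i\dot\theta_i=0$. Since $\R^3$ is simply connected, they assemble into a continuous field with bounded, non-zero strain. This contradicts Proposition \ref{prop:lin}.
\end{proof}

The proof uses only (\ref{eq:junction}), and not admissibility.

\subsection{$\Sigma$ Null}

Let $M^\pm$ be the half-spaces $\pm u\ge0$ with metrics $-2\,du\,dv^\pm+\gamma^\pm$. Here $\gamma^\pm$ are constant positive quadratic forms in $(y,z)$ with unit determinant. A \emph{refractive gluing} preserves $(y,z)$ and makes $v^+$ a continuous function of $(v^-,y,z)$, affine on each tetrahedron, with
\be
\rho_\tau=\partial v^+/\partial v^->0 .
\ee
The area of a triangle is that of its projection to the $(y,z)$ plane, so all areas match. The waves of \cite{ww} are the case in which $v^+$ is linear.

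Write $v=v^-$. For a tetrahedron of $\Sigma$ with vertices $p_i$ and coordinate volume $V$, and for a quadratic form $q(y,z)$, define
\be
k_i=\partial_v\lambda_i,\qquad I_\tau(q)=\sum_{i=1}^4k_i\,q(p_i).
\ee
Thus $I_\tau(q)=\partial_vf_q$, where $f_q$ is the piecewise affine function agreeing with $q$ at the vertices. The number $I_\tau(\gamma)$ is a multiple of the in-circle determinant of the four projected vertices in the metric $\gamma$. The face opposite $p_i$ has signed area $\nu_i=-3Vk_i$, positive for a future face and negative for a past one, and $\sum\nu_i=0$.

\begin{proposition}\label{prop:null}
For a refractive gluing, $I_\tau(\gamma^\pm)\ne0$. At every triangle of $\Sigma$, the function $(X_t-1)/A_t$ extends continuously to the glued configuration. At a spacelike triangle between $\tau$ and $\tau'$, taken in the appropriate order,
\be\label{eq:deficit}
e^{2\epsilon_t}=\frac{Q_{\tau'}}{Q_\tau},\qquad Q_\tau=\rho_\tau^2\,\frac{I_\tau(\gamma^+)}{I_\tau(\gamma^-)} .
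\ee
\end{proposition}

\begin{proof}
Suppose that all faces of $\tau$ and $\tau'$ are spacelike. Null faces are treated in Appendix \ref{app:null}.

Regard $\xi_\tau=\sum_i\pm A_i$, with the signs of the $\nu_i$, as a function of the areas. It vanishes on all nearby null tetrahedra. Admissibility gives $d\xi_\tau\ne0$, and the Gram determinant of $\tau$ also has non-zero differential, because the induced metric has rank two. The two functions therefore have the same zero set. In either simplex containing $\tau$, with opposite vertex $0$, we conclude that $L_{00}$ is $\xi_\tau$ times a non-vanishing analytic function.

When $\tau$ is null, the vector dual to $d\lambda_0$ lies along its generators. It points to the future in one adjacent simplex and to the past in the other. Its barycentric components are proportional to the $L_{0i}$, so (\ref{eq:jacobi}) gives
\be\label{eq:sign}
w=\nu_i\ \mbox{ on one side of }\Sigma,\qquad w=-\nu_i\ \mbox{ on the other.}
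\ee
Now $t$ is a future face of one of $\tau,\tau'$ and a past face of the other. By (\ref{eq:jacobi}) and (\ref{eq:sign}), and with a suitable order of $\tau$ and $\tau'$, the factors of (\ref{eq:X}) belonging to $M^-$ and to $M^+$ have products
\be\label{eq:halves}
U^-\,\frac{\xi_{\tau'}}{\xi_\tau}\qquad\mbox{and}\qquad U^+\,\frac{\xi_\tau}{\xi_{\tau'}},
\ee
where $U^\pm$ are continuous and non-zero. The singular factors cancel, because $\xi_\tau$ depends only on the areas, which the two sides share. So $X_t=U^+U^-$.

Each of $U^\pm$ depends on one side only, and we may evaluate it along any deformation of that side. Add $\kappa\,(dv^\pm)^2$ to the metric. The half-space stays flat and its boundary stays a hyperplane, so its product in (\ref{eq:halves}) equals 1. If face $i$ is the graph of $v_i(y,z)$, its area is multiplied by $(1+\kappa|\nabla v_i|_\gamma^2)^{1/2}$. Thus
\be\label{eq:E}
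\xi_\tau=\tfrac12\kappa E_\tau+O(\kappa^2),\qquad E_\tau=\sum_i\nu_i\,|\nabla v_i|^2_\gamma .
\ee
The Gram determinant is proportional to $\kappa$, so $E_\tau\neq0$. It follows that $U^-=E^-_\tau/E^-_{\tau'}$ and $U^+=E^+_{\tau'}/E^+_\tau$.

The quantity $E_\tau$ is the difference between the Dirichlet energies of the future and past faces of $\tau$. That this is proportional to the in-circle determinant is Rippa's lemma \cite{rippa,glick}. We need it in the form
\be\label{eq:rippa}
E_\tau=\mu_\tau I_\tau(\gamma),\qquad \mu_\tau=\frac1{12\,Vk_1k_2k_3k_4}.
\ee
To derive this, put $m_i=(\partial_y\lambda_i,\partial_z\lambda_i)^T$, so that $\nabla v_i=-m_i/k_i$. Write the bilinear form $\sum_ik_i\phi(p_i)\psi(p_i)$ on affine functions as a matrix in the basis $1,v,y,z$. Its first row is $(0,1,0,0)$. If $Y$ is its $(y,z)$ block, its determinant is therefore $-\det Y$, and the $(y,z)$ block of its inverse is $Y^{-1}$. In the basis $\lambda_i$ the form is diagonal. Comparing the two bases gives
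\be
\det Y=-36V^2k_1k_2k_3k_4,\qquad Y^{-1}=\sum_im_im_i^T/k_i .
\ee
Hence $E_\tau=-3V\tr(\gamma^{-1}Y^{-1})=-3V\tr(\gamma Y)/\det Y$, which is (\ref{eq:rippa}).

Passing from $v^-$ to $v^+$ multiplies $V$ by $\rho$ and divides the $k_i$ by $\rho$. It thus replaces $\mu$ by $\rho^3\mu$ and $I$ by $I/\rho$. So $E^+_\tau/E^-_\tau=Q_\tau$.
\end{proof}

The boost between two null faces is ambiguous, because a null normal has no natural scale \cite{lmps}. Proposition \ref{prop:null} shows that the area variables fix the relative scale on the two sides, and that they fix it separately on each tetrahedron. This is why an unbent null hyperplane can carry deficit angles.

For an example, take the lattice of \cite{ww}, in which each cell is cut into six tetrahedra about its body diagonal. The edges carry binary labels, so that $\bx_3=\bx_1+\bx_2$ and so on. In coordinates $(v,y,z)$ let
\be
\bx_1=(1,-2,-3),\qquad\bx_2=(0,1,0),\qquad\bx_4=(0,0,1).
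\ee
The triangle $(0,\bx_2,\bx_7)$ separates $(0,\bx_2,\bx_6,\bx_7)$ from $(0,\bx_2,\bx_3,\bx_7)$. These have $k=(-2,-1,2,1)$ and $k=(-2,1,-2,3)$, and so $I(\alpha y^2+\alpha'z^2)=2\alpha\pm6\alpha'$. For a linear gluing with $\gamma^-=y^2+z^2$ and $\gamma^+=e^\chi y^2+e^{-\chi}z^2$, and small $\chi>0$,
\be\label{eq:example}
|\epsilon_t|=\frac12\log\frac{3+e^{2\chi}}{6-2e^{2\chi}}=\frac34\chi+O(\chi^2).
\ee
The deficit angle is of first order in the strength of the wave, and does not depend on the lattice spacing.

\subsection{Metric discontinuities}

We now show that no other triangulation does better.

\begin{theorem}\label{thm:linear}
Let two Minkowski half-spaces be glued by a linear map of their boundary hyperplanes, which may be spacelike, timelike or null. Let $\Sigma$ have any locally finite triangulation with bounded edge vectors. If the result is a solution, the two induced metrics on $\Sigma$ agree.
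\end{theorem}

\begin{proof}
Use common affine coordinates on $\Sigma$, in which the induced metrics $g^\pm$ are constant. A triangle with coordinate area covector $N$ has squared area $(\adj g)(N,N)$. So $G=\adj g^+-\adj g^-$ satisfies $G(N,N)=0$ for every triangle.

Let $f_q$ interpolate any quadratic form $q$ in the three coordinates. Its differential jumps across $t$ by $j_t(q)N_t$, for some number $j_t(q)$. Its Hessian is thus a sum of multiples of $N_t\otimes N_t$ concentrated on the triangles, and $G:\nabla^2f_q=0$. Test this against a bump function of width $r$. Since $f_q-q$ is bounded, we find $r^3\,G:\nabla^2q=O(r)$, and hence $G=0$.

If $g^-$ is non-degenerate, this gives $g^+=\pm g^-$. The lower sign is excluded because an induced metric has at most one negative eigenvalue.

Otherwise $g^\pm$ have the same null direction and the same area form, and the gluing is refractive with constant $\rho$. Write $I^\pm=I(\gamma^\pm)$ and $j^\pm=j(\gamma^\pm)$, and orient $N_t$ from $\tau$ to $\tau'$. Then $I^\pm_{\tau'}-I^\pm_\tau=j^\pm_t\nu_t$, and (\ref{eq:deficit}) becomes
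\be
\frac{|X_t-1|}{A_t}=\frac{|j^+_tI^-_\tau-j^-_tI^+_\tau|}{|I^-_{\tau'}I^+_\tau|}.
\ee
Both sides are continuous in the vertex positions, so this holds at null triangles too. The field equation at $t$ therefore requires $j^+_t=c_\tau j^-_t$, where $c_\tau=I^+_\tau/I^-_\tau$. This implies $c_{\tau'}=c_\tau$, so $c$ is constant.

The interpolant of $\gamma^+-c\gamma^-$ then has no jumps in its differential, and is affine. A quadratic form at bounded distance from an affine function is zero. Thus $\gamma^+=c\gamma^-$, and $c=1$ because both forms are positive with unit determinant.
\end{proof}

One might hope to cancel the deficit angles by a non-constant $\rho$, that is, by sliding the vertices along the generators. Define the \emph{strength} $\chi\ge0$ of a refractive gluing by letting $e^{\pm\chi}$ be the eigenvalues of $\gamma^+$, in coordinates with $\gamma^-=y^2+z^2$.

\begin{theorem}\label{thm:null}
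Consider a refractive gluing which is a solution, and in which all triangles of $\Sigma$ are spacelike.
\begin{enumerate}
\item[(a)] If $\partial M^-$ is triangulated by one of the lattices of \cite{ww}, then $\chi=0$.
\item[(b)] For every $K$ there is $\chi_0>0$ with the following property. If both sides have bounded geometry with constant $K$, and $A_t\ge1/K$ and $|I_\tau(\gamma^-)|\ge1/K$ throughout $\Sigma$, then $\chi=0$ or $\chi\ge\chi_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{eq:deficit}), $Q_\tau$ is constant.

(a) Every triangle contains an edge labelled 3, 5 or 6. Around such an edge there are four tetrahedra, separated by two planes. Numbering them cyclically, continuity of $v^+$ gives $\rho_1+\rho_3=\rho_2+\rho_4$. Reflection in the midpoint of the edge exchanges opposite tetrahedra and reverses the sign of every $I(q)$. Constancy of $Q$ then gives $\rho_1=\rho_3$ and $\rho_2=\rho_4$. So $\rho$ is constant, and with it $c=I^+_\tau/I^-_\tau$. As $\nu_t\ne0$ we have $j^+_t=cj^-_t$, and we conclude as in Theorem \ref{thm:linear}.

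(b) Sum over the tetrahedra meeting $B_r$, and let $\Omega$ be their total coordinate volume. We claim that, for any quadratic forms $q,q'$ in $(y,z)$,
\be\label{eq:sum}
\sum_\tau\mu_\tau I_\tau(q')I_\tau(q)=-2\tr\big((\adj q')\,q\big)\,\Omega+O(r^2).
\ee
Both sides are linear in $q'$, so we may take $q'=\gamma$ positive with unit determinant. Use (\ref{eq:rippa}) and (\ref{eq:E}) to collect the terms by triangle. An interior triangle contributes $-[I(q)]\,A_t|\nabla v_t|_\gamma^2$, where $[\,\cdot\,]$ is the jump from past to future. This is minus the integral over $t$ of the distribution $\Delta_\gamma f_q$, where $\Delta_\gamma$ is the Laplacian in $(y,z)$. Since $\nabla(f_q-q)$ is bounded, the divergence theorem lets us replace $f_q$ by $q$ with an error $O(r^2)$. The boundary triangles also contribute $O(r^2)$, and $\Delta_\gamma q=2\tr(\gamma^{-1}q)$. This proves (\ref{eq:sum}).

Write $\gamma^+=\cosh\chi\,(\gamma^-+Tq)$, where $T=\tanh\chi$ and $q$ has eigenvalues $\pm1$. Then
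\be\label{eq:three}
\begin{gathered}
\sum\mu\,I(\gamma^-)I(q)=O(r^2),\qquad\sum\rho\,\mu\,I(\gamma^-)I(q)=O(r^2),\\
\sum\mu\,I(q)^2=4\Omega+O(r^2).
\end{gathered}
\ee
The second of these is (\ref{eq:sum}) for the same tetrahedra in the coordinates $(v^+,y,z)$.

Put $\psi_\tau=I_\tau(q)/I_\tau(\gamma^-)$. The hypotheses give constants $\Psi$ and $\Lambda$, depending only on $K$, with
\be
|\psi_\tau|\le\Psi,\qquad|\mu_\tau I_\tau(q)^2\psi_\tau|\le\Lambda V_\tau .
\ee
Suppose $T\Psi\le\frac12$. Constancy of $Q$ makes $\rho$ a constant multiple of $(1+T\psi)^{-1/2}$, which differs from $1-\frac12T\psi$ by at most $T^2\psi^2$. Substituting in (\ref{eq:three}) gives
\be
2T\,\Omega\le\Lambda T^2\,\Omega+O(r^2).
\ee
Letting $r\to\infty$, we conclude that either $T=0$ or $T\ge\min\big(1/(2\Psi),\,2/\Lambda\big)$.
\end{proof}

\section{Comparisons with General Relativity}

At a spacelike hypersurface in vacuum, general relativity requires both the induced metric and the extrinsic curvature to match \cite{israel}. The conditions (\ref{eq:junction}) look weaker, since they equate only four of the six metric parameters of each tetrahedron. Under the hypotheses of Theorem \ref{thm:space} the other two follow. A mismatch like that of the octahedron in Section 3 can be sustained only by a boundary of the wall, and it decays exponentially away from that boundary.

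At a null hypersurface, the linearized Einstein equations permit a traceless jump in the transverse metric \cite{ww}. The non-linear junction conditions start from a continuous induced metric \cite{cd}. Nor can a refractive wave be smoothed into a vacuum metric $-2\,du\,dv+\gamma(u)$ with $\det\gamma=1$, since such a metric has
\be
R_{uu}=-\tfrac14\tr\big[(\gamma^{-1}\gamma')^2\big],
\ee
which vanishes only for constant $\gamma$. Theorem \ref{thm:linear} puts area Regge calculus on the side of the non-linear theory.

The mechanisms differ, however. The continuum obstruction is quadratic in the shear, whereas (\ref{eq:example}) is linear and lives at the lattice scale. There is no conflict with the long-wavelength results of \cite{dittrich,dk}, because a sharp jump contains all wavelengths.

\section{Conclusions and Outlook}

Matching areas across a whole hypersurface is much more restrictive than matching them across one tetrahedron. For gently bent spacelike walls of bounded geometry it excludes all small discontinuities, and it excludes all discontinuities if both sides are uniformly Delaunay. For null walls the action supplies a further junction condition, the constancy of $Q_\tau$ in (\ref{eq:deficit}), and the refractive waves fail the field equations.

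Some cases remain open. We have not excluded large jumps on non-Delaunay spacelike walls, jumps on strongly bent walls, or non-linear gluings of timelike walls. Theorem \ref{thm:null} leaves room for strong null waves with non-constant $\rho$ on special triangulations. The null results also rely on admissibility, which fails for example if $\Sigma$ has a null edge. There the areas are not coordinates, and a different variational principle would have to be specified. Finally, the constants in Theorem \ref{thm:space} come from compactness and are not explicit.

The non-metric modes found in \cite{adh,dittrich} are spread through a four-dimensional region. It would be interesting to know how thin a layer between two flat regions can support them.

\appendix
\section{Appendix}

\subsection{The rotation controls the strain}\label{app:curl}

We use the notation of Proposition \ref{prop:lin}, without assuming that the strain is bounded.

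\begin{lemma}\label{lem:curl}
There are $r_0$ and $C$, depending only on $K$, such that every continuous piecewise affine field preserving the triangle areas to first order satisfies, for each tetrahedron $\tau$,
\be
\int_\tau|D|^2\le C\int_{\mathrm{dist}(\cdot,\tau)\le r_0}|W|^2 .
\ee
\end{lemma}

\begin{proof}
Let $\tau,\tau'$ share the triangle $p_1p_2p_3$, and let $p,p'$ be their other vertices. Write $x_j,x'_j$ for the coefficients of the edges $pp_j$ and $p'p_j$. By (\ref{eq:opp}) each triple sums to zero, and these are also the coefficients of the side of the triangle opposite $p_j$.

For the area vector $N$ pointing out of $\tau$, equation (\ref{eq:x}) gives $PN=3\sum x_jp_j$ and $P'N=-3\sum x'_jp_j$. The two tetrahedra agree on $\dot N$, so $3\sum(x_j+x'_j)p_j=(W'-W)N$. Since the $p_j$ are affinely independent,
\be\label{eq:jump}
|x_j+x'_j|\le C\,|W-W'| .
\ee

If the lemma fails, there is a sequence of triangulations and fields with $|D|=1$ on a tetrahedron at the origin and $\int_{B_n}|W|^2\to0$. By (\ref{eq:jump}), $D$ stays bounded on each compact set. A subsequence therefore converges to an area-preserving field, on a triangulation of bounded geometry, with $W=0$ and $D\not\equiv0$. We show that there is no such field.

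When $W=0$ we have $x'_j=-x_j$. So all tetrahedra carry the same non-zero triple, up to order and overall sign, and the coefficient of an edge alternates in sign around that edge. The jump of $H$ across a triangle is symmetric and annihilates tangent vectors, so it is a multiple of $n\otimes n$. The jump of $P$ is then a multiple of $\mathbf 1-n\otimes n$.

Let $\omega$ be a complex coordinate on the plane of the triangle, with origin at the centroid, extended to be constant along the normal. Then $P(d\omega,d\omega)$ has no jump. Using $\sum x_j=0$ and $\sum\omega_j=0$, equation (\ref{eq:x}) gives
\be
VP(d\omega,d\omega)=-2\Big(\omega(p)\sum x_j\omega_j+\sum x_j\omega_j^2\Big).
\ee
The same holds for $\tau'$, with $V'$, $p'$ and the opposite sign. The segment $pp'$ meets the plane at $Z=(V'\omega(p)+V\omega(p'))/(V+V')$. Equating the two values of $P(d\omega,d\omega)$, we find
\be
Z=-\frac{\sum x_j\omega_j^2}{\sum x_j\omega_j}.
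\ee
This is a M\"obius function of the real ratio $x_1:x_2$, and it equals $\omega_j$ when $x_j=0$. So it parametrizes the circumcircle of the triangle.

Suppose first that no $x_j$ vanishes, and let $x_1$ be the largest in absolute value. Its sign is opposite to that of the other two. Then $Z$ lies on the open arc from $p_2$ to $p_3$ which avoids $p_1$, so the dihedral angles of $\tau$ and $\tau'$ at $p_2p_3$ add up to more than $\pi$. The same holds for every consecutive pair of tetrahedra around this edge. Their number is even, by the alternation of signs, and hence at least four. The total angle exceeds $2\pi$, which is impossible.

Suppose instead that $x_3=0$. Then $Z=\omega_3$, so $p$, $p_3$ and $p'$ are collinear. Each tetrahedron has one pair of opposite edges with coefficient zero, and the two lines containing them are unchanged on passing to any neighbour. All vertices therefore lie on two fixed lines. This is impossible in a triangulation of $\R^3$ with bounded edges.
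\end{proof}

\subsection{Decay of the mean square gradient}\label{app:decay}

The following is the blow-up argument of regularity theory \cite{evans}, applied to growing balls.

\begin{lemma}\label{lem:decay}
Let $\E(r)\ge0$ be bounded. Suppose that for every large $r$ there is a Lipschitz field $\bu$ on $B_r$, with zero mean and symmetric mean gradient, such that
\begin{enumerate}
\item[(i)] the mean of $|H|^2$ equals $\E(r)$ on $B_r$ and is at least $\E(r/2)$ on $B_{r/2}$,
\item[(ii)] inequality (\ref{eq:cacc}) holds,
\item[(iii)] $|\int P:\phi(\bx/r)|\le o(1)\,r^3\E(r)^{1/2}$ as $r\to\infty$, for every test tensor $\phi$ on $B_1$.
\end{enumerate}
Then $\E(r)=0$ for all large $r$.
\end{lemma}

\begin{proof}
Suppose that $\E(r/2)>\E(r)/2$ along a sequence $r\to\infty$. By (i), $\E(r)>0$ along it. The fields
\be
\tilde\bu(\bx)=\frac{\bu(r\bx)}{r\,\E(r)^{1/2}}
\ee
are bounded in $H^1(B_1)$, by Poincar\'e's inequality. A subsequence converges weakly in $H^1$ and strongly in $L^2$. By (iii) the limit has $P=0$, and so has zero strain. It is an infinitesimal rigid motion with zero mean and symmetric mean gradient, and therefore vanishes. Now (ii) reads
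\be
\int_{B_{1/2}}|\nabla\tilde\bu|^2\le C\int_{B_1}\big(r^{-1}|\nabla\tilde\bu|^2+|\tilde\bu||\nabla\tilde\bu|\big)\longrightarrow0 .
\ee
By (i), $\E(r/2)/\E(r)\to0$, a contradiction. Hence $\E(r)\le2^{-n}\E(2^nr)$ for all large $r$ and all $n$, and the right-hand side tends to zero.
\end{proof}

\subsection{Null faces and admissibility}\label{app:null}

We complete the proof of Proposition \ref{prop:null}. The squared area of a null face of $\tau$ varies by a positive multiple of $\delta g(\partial_v,\partial_v)$. Two null faces would have dependent differentials, contrary to admissibility. So $\tau$ has no null edge and at most one null face. The vertices of such a face project to three distinct collinear points, and the fourth vertex has $k_i=0$. Then $I_\tau(\gamma)$ is a non-zero multiple of a second divided difference of $\gamma$ along a line, and does not vanish.

Number the faces so that the first three are spacelike, and now put
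\be
\xi=a_4-(\nu_1+\nu_2+\nu_3)^2,\qquad\nu_i=\pm\sqrt{a_i}.
\ee
As before, $L_{00}$ is $\xi$ times a non-vanishing function in both simplices on $\tau$, and (\ref{eq:sign}) holds wherever $\xi=0$. Let $w_\pm$ belong to these two simplices at a face $t$. There are then analytic functions $\alpha,\alpha'$ of the squared areas with
\be\label{eq:pair}
w_+w_-+a_t=\xi\alpha,\qquad w_++w_-=\xi\alpha' .
\ee
The two factors of (\ref{eq:X}) combine to give
\be
\frac{(w_++A_t)(w_-+A_t)}{(w_+-A_t)(w_--A_t)}=\frac{\alpha+A_t\alpha'}{\alpha-A_t\alpha'} .
\ee
If $t$ is spacelike, then $\alpha^2-a_t\alpha'^2=(w_+^2-a_t)(w_-^2-a_t)/\xi^2$ is non-zero by (\ref{eq:jacobi}). If $t$ is null, then $w_\pm=0$, and differentiating (\ref{eq:pair}) gives $\alpha\,d\xi=da_t$, so $\alpha\ne0$.

The same applies at $\tau'$, and the remaining simplices around $t$ have $w^2\ne a_t$. Thus $X_t=\Pi(A_t)/\Pi(-A_t)$, where $\Pi$ is a polynomial with analytic coefficients and $\Pi(\pm A_t)\ne0$. It follows that $(X_t-1)/A_t$ is continuous. Formula (\ref{eq:deficit}) extends to tetrahedra with a null face by moving the vertices slightly and taking the limit.

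Finally, admissibility asks no more of a null tetrahedron with spacelike faces than $I_\tau(\gamma)\ne0$. Join it to an apex by edges of squared length $s_i=s+b\,v(p_i)$. For $b\ne0$ this is a Lorentzian simplex. Its lateral triangles have
\be
16a=2\ell_{ij}^2(s_i+s_j)-\ell_{ij}^4-(s_i-s_j)^2 .
\ee
Write a variation as $\delta s_i=s\,(c+\phi(p_i)/b)$, with $c$ constant and $\phi$ linear. Letting $s\to\infty$ and then $b\to\infty$, the condition that the lateral areas be fixed becomes
\be
\delta g=-c\,g+\tfrac12\,dv\,d\phi\qquad\mbox{on }\tau .
\ee
Suppose the four areas of $\tau$ are fixed as well. Since $E_\tau\ne0$, fixing $\xi_\tau$ forces $\partial_v\phi=0$. The other components of $d\phi$ tilt the null direction and so change the ratios of the $\nu_i$, while $c$ changes their scale. So the variation vanishes. The simplex is therefore admissible for suitably large $b$ and $s$, and hence for a generic apex.

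\end{document}
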